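# The Saturation Rule for IEEE 802.11 Backoff: Exact Stability Thresholds without Monotonicity

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider Bianchi's slotted model of the IEEE 802.11 backoff protocol with $N$ stations, Poisson arrivals and infinite buffers. Its capacity is customarily identified with the *saturation throughput*, the throughput obtained when no buffer is ever empty. The usual justification of this rule needs monotonicity, which backoff destroys. We prove that the rule is nevertheless exact. With equal arrival rates, the system is positive recurrent below the saturation throughput and transient above it. This holds for every $N$ once the minimum contention window $W$ is large, and for every $W\ge4$ once $N$ is large, hence for all but finitely many pairs $(N,W)$. For large $W$ and $N=O(W)$ we also determine the stability region for arbitrary arrival rates, apart from the critical cases. The thresholds are those of the finite system, with no error term and no decoupling assumption. The main step shows that a saturated station obtains strictly more throughput than any stable one.

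## 1. Introduction

**Background and motivation.** In the distributed coordination function of IEEE 802.11, a station waits a uniformly distributed number of slots before transmitting. It enlarges the window of this distribution after a collision and resets it after a success. Bianchi [3] analyzed the protocol with permanently backlogged stations and interpreted the resulting throughput as the largest load that can be carried in stable conditions. That interpretation is a statement about a different Markov chain, in which packets arrive and queues can empty. This paper concerns its proof.

*Saturated stations.* Bianchi's approximate formula for the saturation throughput was generalized in [12]. Its validity has been studied through mean-field limits in [6, 18]. These works address the value of the saturation throughput, not the stability of queues. The survey [8] describes the lack of rigorous support for the corresponding non-saturated models.

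*Monotone systems.* Baccelli and Foss [1] proved the saturation rule for monotone separable networks. For buffered ALOHA with fixed transmission probabilities, saturating a station can only harm the others. This underlies the dominant systems of Rao and Ephremides [17] and Szpankowski's recursive description of the stability region [19]. Bordenave, McDonald and Proutière [4] found the asymptotic stability region of such non-adaptive protocols. Under backoff the comparison fails: an extra packet can push a competitor into a long window and thereby help a third station.

*Backoff with queues.* Goodman et al. [10] and Håstad, Leighton and Rogoff [11] obtained stability and instability conditions for memoryless backoff with infinitely many stages. For the exponential version of that protocol, Barletta and Borgonovo [2] state that loads below the saturation throughput are stable whenever the saturated chain is ergodic; see [7] for recent work on that chain. For 802.11 itself, Panda and Kumar [16] prove a saturation-type condition in an approximate model, in which attempt probabilities depend only on the number of nonempty queues. Fayolle and Mühlethaler [9] analyze buffered broadcast models and leave point-to-point traffic for future work. We know of no earlier determination of the threshold for the chain with actual backoff stages and uniform counters.

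**Key contributions and our approach.** We prove the saturation rule for this chain whenever $\max(N,W)$ is large. For large windows we also prove an analogue of Szpankowski's description of the stability region.

Both results follow from one comparison: *in a stationary system with some infinite queues, a station with an infinite queue has strictly larger throughput than any station with a finite queue.* We pass from this comparison to stability by backward induction over systems with infinite queues. That step follows the induced-chain method of Malyshev and Menshikov [13] and its use in a large non-monotone system by Mukherjee and Stolyar [15].

The comparison is the new part. Near the threshold, the throughput difference is arbitrarily small for fixed $N$ and $W$, so an ordinary mean-field approximation cannot determine its sign. We use a symmetry of the protocol to show that the difference is generated only when the finite queue empties. We then bound every error *relative to the probability of that event*.

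**Organization of the paper.** Section 2 gives the model and the results. Section 3 derives them from the comparison. Section 4 outlines the proof of the comparison and collects the estimates it needs. Sections 5 and 6 complete that proof, for large windows and for many stations respectively. Section 7 concludes.

## 2. Model description and main results

There are $N$ stations. Packets arrive at station $i$ as a Poisson process of rate $\lambda_i>0$, independently across stations. Time is divided into slots. A slot is idle, a success or a collision according as zero, one or several stations transmit in it. Its length depends only on its type.

**Backoff protocol.** Fix integer windows $W_0,\dots,W_m$. Each station has a stage $b\in\{0,\dots,m\}$, and each nonempty station has a counter. An empty station has stage $0$.

- A station transmits in a slot if its counter equals $1$ at the start of the slot.
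- After a success, one packet leaves and the stage becomes $0$. After a collision, each transmitter moves from stage $b$ to stage $\min(b+1,m)$.
- The arrivals of the slot are then added. A nonempty station that has just transmitted, or has just ceased to be empty, *draws* a counter uniformly from $\{1,\dots,W_b\}$, where $b$ is its new stage. All other counters decrease by one.

With all queues infinite, this is the model of [3] before any independence approximation is made.

Put $W=\min_bW_b$. Throughout, we fix an integer $A\ge2$ and assume that
$$W\ge4,\qquad W_b\le AW\ \text{ for all } b,\qquad m\le A,\qquad\text{all slot lengths lie in }[1,A].$$
Binary exponential backoff is the case $W_b=2^bW$.

**Notation.** Time $t$ is the end of slot $t$. The Markov chain $X_t$ records the queue lengths $Q_i(t)$, the stages and the counters. We write $D_i(t)$ for the number of successes of station $i$ in slots $1,\dots,t$.

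A station is *saturated* if its queue is permanently infinite. A system is *stable* if some state has finite expected hitting time from every state, itself included. It is *transient* if all its states are transient.

Let $\mathcal S_k$ be the system in which stations $1,\dots,k$ are saturated, so that $\mathcal S_0$ is the original system. If $k\ge1$ and $\mathcal S_k$ is stable, let $\theta_k$ be the long-run number of successes per unit of real time of one saturated station. The chain $\mathcal S_N$ is finite, and $N\theta_N$ is the saturation throughput.

**Theorem 2.1.** *There is $n_0=n_0(A)$ such that the following holds whenever $\max(N,W)\ge n_0$. If all arrival rates equal $\lambda$, then the system is stable for $\lambda<\theta_N$ and transient for $\lambda>\theta_N$.*

The next theorem allows unequal rates.

**Theorem 2.2.** *For every $B\ge1$ there is $w_0=w_0(A,B)$ such that the following holds whenever $W\ge w_0$ and $N\le BW$. Order the stations so that $\lambda_1\ge\dots\ge\lambda_N$. For $k=N,N-1,\dots,0$, suppose that $\lambda_l<\theta_l$ for all $l>k$. Then:*

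1. *$\mathcal S_k$ is stable, so that $\theta_k$ is defined if $k\ge1$.*
2. *If $k\ge1$ and $\lambda_k>\theta_k$, then the original system is transient.*

Thus one tests $\lambda_k<\theta_k$ for $k=N,\dots,1$ in turn. The system is stable if all tests are passed, and transient if the first failure is strict.

**Remark 1.** The numbers $\theta_k$ are exact throughputs of finite systems, not solutions of Bianchi's fixed-point equation. We do not assume that this equation has a unique solution, or that the mean-field dynamics converge.

## 3. Proofs of the main results

### 3.1 Systems with saturated stations

Consider the system in which an arbitrary set $K$ of stations is saturated.

**Lemma 3.1.** *There is a state, with all unsaturated stations empty, that is accessible from every state. Hence there is at most one stationary law, and it gives this state positive mass.*

*Proof.* With positive probability no packet arrives in a given period. Using only the counters $1$ and $2$, a nonempty station can transmit in, or avoid, any prescribed slot more than $AW+1$ slots ahead. We can therefore give successes to the unsaturated stations until they are empty. Then let the saturated stations keep drawing $1$. They all reach stage $m$ if $|K|\ge2$, and stage $0$ if $|K|=1$. ∎

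Suppose a stationary law exists. Let $d_i$ be the stationary probability that station $i$ succeeds in a slot, and let $\bar L$ be the mean slot length. By uniqueness and symmetry, $d_i$ is the same for all $i\in K$. In $\mathcal S_k$ this common value is $\theta_k\bar L$. A stationary sequence with integrable increments has mean increment zero, so
$$d_j=\lambda_j\bar L\quad(j\notin K),\qquad\text{and consequently}\qquad\sum_{j\notin K}\lambda_j\le1.\tag{3.1}$$

**Proposition 3.2.** *Suppose the system with saturated set $K$ has a stationary law, and let $i\in K$ and $j\notin K$. Then $d_i>d_j$ in each of the following cases, for suitable constants $w_0$ and $B_0$:*

- *(a) $N\le BW$ and $W\ge w_0(A,B)$;*
- *(b) $N\ge B_0(A)W$, and all arrival rates equal some $\lambda<\theta_N$.*

The proposition is proved in Sections 4–6.

### 3.2 From the comparison to stability

*Proof of Theorem 2.2.* We use backward induction on $k$. The finite chain $\mathcal S_N$ is stable by Lemma 3.1.

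Let $k<N$, and consider any $K\supsetneq\{1,\dots,k\}$ that has a stationary law. Put $l=\max K$. The drifts $\lambda_i\bar L-d_i$ vanish for $i>l$, by (3.1). The drift for $i=l$ is negative:

- If $K=\{1,\dots,l\}$, this is the assumption $\lambda_l<\theta_l$.
- Otherwise some $j<l$ lies outside $K$, and Proposition 3.2 gives $d_l>d_j=\lambda_j\bar L\ge\lambda_l\bar L$.

There are finitely many such laws. Hence, for $M$ large, each of them gives negative mean to
$$f(x)=\sum_{i>k}M^i\big(\lambda_iL(x)-\mathbf 1\{i\text{ succeeds in the next slot}\}\big),$$
where $L(x)$ is the length of the next slot from state $x$.

Now allow $Q_{k+1},\dots,Q_N$ to take values in the compact set $\{0,1,\dots,\infty\}$. The transition kernel is weakly continuous and $f$ is continuous. The set $\partial$ on which at least one of these queues is infinite is compact and invariant. Every stationary law on $\partial$ is a mixture of the laws just considered.

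It follows that, for some $n$,
$$\max_{x\in\partial}\ \mathbb E_x\sum_{t<n}f(X_t)=-\varepsilon<0.$$
Otherwise there would be, for each $n$, a starting point in $\partial$ whose $n$-step mean occupation measure gives $f$ nonnegative mean. A weak limit point of these measures would be a stationary law on $\partial$ with the same property.

A station holding more than $n$ packets behaves as a saturated one for $n$ slots. So in $\mathcal S_k$ the function $\sum_{i>k}M^iQ_i$ has $n$-step drift at most $-\varepsilon$ outside a finite set, and bounded drift everywhere. By Foster's criterion [14], that finite set has finite expected hitting and return times. With Lemma 3.1, this proves Part 1.

For Part 2, start $\mathcal S_k$ with the unsaturated stations empty and the saturated ones at stage $0$ with counter $1$. By the ergodic theorem, arrivals minus successes at station $i\le k$ grow at rate $(\lambda_i-\theta_k)\bar L>0$. Hence there is $q$ such that, with positive probability, all these differences stay above $-q$ forever.

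Give each of these stations $q$ packets in $\mathcal S_0$. On that event the two systems agree and the queues diverge. This initial state is accessible from the empty state, so the empty state is transient. By Lemma 3.1, every state is transient. ∎

*Proof of Theorem 2.1.* Take $n_0=B_0\,w_0(A,B_0)$. If $\lambda<\theta_N$, then one of the two cases of Proposition 3.2 applies, so the preceding induction is available. Whenever $\mathcal S_k$ is stable and $1\le k<N$, the proposition and (3.1) give $\theta_k>\lambda$. The induction therefore reaches $k=0$. Transience for $\lambda>\theta_N$ follows from the argument for Part 2 with $k=N$, which does not use the proposition. ∎

## 4. Proof of Proposition 3.2: a symmetry argument

From now on the saturated station is station $1$. The letters $c,C$ denote positive constants that depend only on $A$, and in Section 5 also on $B$. Subscripts indicate further dependence. In view of (3.1), we assume that the total arrival rate at unsaturated stations is at most $1$.

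### 4.1 Proof idea and the roadmap

*Symmetry.* If stations $1$ and $j$ are both saturated, then $D_1-D_j$ is a martingale up to a bounded correction (Lemma 4.5). So $d_1-d_j$ is generated only by the empty periods of $j$. An individual empty period need not cost $j$ anything, since it may spare $j$ a collision.

*Large windows.* Over a bounded number of windows, station $j$ hardly affects the other stations. We study it in an arbitrary fixed environment. Poisson fluctuations make the service lost by a nearly empty queue outweigh whatever it gains from avoided collisions. A polynomial bound on the stationary queue distribution makes all errors small relative to $\mathbb P(Q_j=0)$.

*Many stations.* Here $\lambda$ is exponentially small in $N/W$, and empty periods are long. The successes of station $1$ during these periods dominate the corrections at their endpoints.

### 4.2 Elementary estimates for counters

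Put $H=(A+2)^2W$ and $\omega=\lfloor W/2\rfloor$. A *cell* consists of the slots $kH+1,\dots,(k+1)H$. Its *tail* consists of its last $\omega$ slots. A counter is *new* if its value is not part of the initial condition.

**Lemma 4.1.** *The following hold for a station $i$, from any initial state, and for $s\ge1$.*

1. *The number $V$ of its transmissions in $sW$ slots satisfies $\mathbb P(V>k)\le s^k/k!$. Hence $\mathbb Ee^V\le e^{Cs}$.*
2. *Suppose a set $\mathcal O$ of other stations is silent in slot $u$ with probability at most $\varphi$, whatever non-anticipating rule $i$ uses to choose its counters. Then the probability that $\mathcal O$ is silent in slot $u$ and $i$ transmits there with a new counter is at most $C\varphi/W$.*

*Proof.* Each counter value has conditional probability at most $1/W$. At most $(sW)^k/k!$ tuples of $k$ positive integers have sum at most $sW$. This gives Part 1.

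For Part 2, generate the successive new counters drawn in $[u-AW,u)$ as $\lceil W_bU_k\rceil$, with independent uniform variables $U_k$. A $k$th draw requires $\sum_{l<k}\lceil WU_l\rceil\le AW$, which has probability at most $A^{k-1}/(k-1)!$. That draw hits $u$ with conditional probability at most $1/W$. Force it to do so, condition on the $U_l$, and apply the hypothesis. Summing over $k$ gives $e^A\varphi/W$. ∎

We often use Part 2 with $\mathcal O=\emptyset$ and $\varphi=1$.

For lower bounds we *steer* a station that draws at time $v$ to a slot $u\in(v,v+sW]$. It draws from $[W/2,W]$ while $u$ is more than $W$ slots away, and then draws the exact remaining distance. It can also avoid one prescribed slot on the way.

Each intermediate restriction has probability at least $1/(3A)$, and the final one has probability at least $1/(AW)$. Thus, provided the station does not empty, steering costs a likelihood factor of at least $c^s/W$, whatever the outcomes of its transmissions. A saturated station draws within $AW$ slots, so it can be steered from any state to any $u\in(AW,sW]$.

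Let $\rho_k(b)$ be the probability that a station drawing at stage $b$ transmits $k$ slots later, *if all its transmissions fail*. Put $p=2/(W_m+1)$.

**Lemma 4.2.** *For $1\le k\le sW$ we have $\rho_k(b)\ge c^s/W$. For all $k\ge1$,*
$$\Big|\log\frac{1-\rho_k(b)}{1-p}\Big|\le\frac CWe^{-ck/W}.$$

*Proof.* The first bound follows by steering.

For the second, steer the station to a tail slot $w$ and let it draw $H-w+r$, where $1\le r\le\omega$. Summing over $w$ shows that, from any state, its law after one cell dominates $c$ times the uniform law on stage $m$ and counters $1,\dots,\omega$. By this Doeblin condition, its distance from equilibrium after $k$ slots is at most $Ce^{-ck/W}$.

The equilibrium transmission probability is $p$. Lemma 4.1(2), applied over the last $AW+1$ slots, now gives $|\rho_k(b)-p|\le CW^{-1}e^{-ck/W}$.

It remains to check that $\rho_k(b)\le1-c$. This is clear for large $W$ and for $k=1$. For bounded $W$ and $k\ge2$, steer to slot $k-1$ during at most the last $H$ slots, and then draw a counter larger than $1$. ∎

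### 4.3 Light and crowded channels

**Lemma 4.3.** *Suppose at most $\alpha W$ stations are initially nonempty. Take $e\in\{1,2\}$ saturated stations and assign them distinct slots in the tail of the first cell. With probability at least $c_\alpha W^{-e}$, each succeeds in its slot, does not transmit again in the cell, and has counter at most $\omega$ at time $H$.*

*Proof.* Steer each chosen station to its slot, avoiding the other assigned slot, and restrict its next counter as required. This costs a factor of at least $cW^{-e}$.

Condition every draw of every other station to avoid the assigned slots. Each such draw costs a factor of at least $1-2/W\ge\exp(-4/W)$. Under the modified law, the expected number of stations that are ever nonempty in the cell is at most $\alpha W+AH$. Each makes at most $C$ draws on average, as in Lemma 4.1(1). Jensen's inequality bounds the expected product of these factors below by $c_\alpha$. ∎

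Call a collection of counters *hidden* if they are independent and each is uniform on some set $\{1,\dots,r\}$.

**Lemma 4.4.** *Let $\mathcal O$ be a set of $\nu$ initially nonempty stations. The expected number of successes of a station outside $\mathcal O$ in the slots $(AW,sW]$ is at most $C_s\exp(-c_s\nu/W)$. If the initial counters in $\mathcal O$ are hidden, given the rest of the state, the same bound holds for the slots $[1,sW]$.*

*Proof.* Fix a slot $u$ in the relevant range. For $t<u$, let $\rho^i_t$ be the probability, given its state at time $t$, that station $i$ transmits in slot $u$ if all its transmissions fail. Let $Y_t$ be the product of $1-\rho_t^i$ over those $i\in\mathcal O$ that have had no success by time $t$.

In one slot, the factor of a silent station does not change. The factors of colliding stations change independently and keep their means. At most one factor is deleted, and by Lemma 4.2 it is at least $e^{-C/W}$. Hence, whatever the stations outside $\mathcal O$ do,
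$$\mathbb P(\mathcal O\text{ is silent in slot }u)\le\mathbb EY_{u-1}\le e^{Cs}\,\mathbb EY_0.$$

An initial counter smaller than $u$ gives $\rho_0^i\ge c^s/W$. A hidden counter is either surely smaller than $u$, or equals $u$ with probability at least $1/(AW)$. In both cases of the lemma, therefore, $\mathbb EY_0\le\exp(-c_s\nu/W)$.

Apply this bound to the transmission made with the outside station's initial counter, if it falls in the range. Apply Lemma 4.1(2) to its other transmissions, and sum over $u$. ∎

### 4.4 Two saturated stations

**Lemma 4.5.** *If stations $1$ and $j$ are saturated, there is a function $h$ such that, for all $x$ and $t\ge0$,*
$$h(x)=\mathbb E_x\big[D_1(t)-D_j(t)+h(X_t)\big],\qquad|\mathbb E_xh(X_t)|\le Ce^{-ct/W}.\tag{4.1}$$
*In particular, $|h|\le C$.*

*Proof.* Let $\mathcal E_0$ be the event that both stations transmit in the tail of the first cell and have counters at most $\omega$ at time $H$. Let $\mathcal E$ require in addition that their stages agree at time $H$. By steering, $\mathbb P_x(\mathcal E_0)\ge c_0$ for a constant $c_0>0$.

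By Lemma 4.4, there is $\alpha$ with the following property: if more than $\alpha W$ stations are nonempty, then the probability that $1$ or $j$ succeeds in $(AW,H]$ is at most $c_0/2$. Without such a success, both end at stage $m$. If at most $\alpha W$ stations are nonempty, sum Lemma 4.3 over pairs of tail slots. In either case $\mathbb P_x(\mathcal E)\ge c$.

Given $\mathcal E$ and the rest of the trajectory up to time $H$, the two counters are independent and uniform on $\{1,\dots,\omega\}$. So the law of $X_H$ restricted to $\mathcal E$ is invariant under exchanging stations $1$ and $j$. The dynamics commute with this exchange. By iteration, the law of $X_{kH}$ is an exchange-invariant measure plus a remainder of mass at most $(1-c)^k$.

The invariant part contributes nothing to later expected increments of $D_1-D_j$. By Lemma 4.1(1), the remainder contributes at most $C(1-c)^k$ within the next cell. Hence $h(x)=\lim_t\mathbb E_x[D_1(t)-D_j(t)]$ exists and satisfies (4.1). ∎

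When $Q_j$ is finite, we define $h$ by replacing $Q_j$ with $\infty$. If $Q_j=0$, we also average over a fresh stage-$0$ counter for $j$.

## 5. Large windows: proof of Proposition 3.2(a)

Let $N\le BW$. Lemma 4.3 gives $d_1\ge c/W$, while $\lambda_j\le d_j\le C/W$ by (3.1) and Lemma 4.1. If $A\lambda_j<d_1$, there is nothing to prove. We may therefore assume that
$$c/W\le\lambda_j\le C/W.\tag{5.1}$$

We couple systems as follows. A draw by station $i$ at time $t$ and stage $b$ equals $\lceil W_bU_{i,t}\rceil$. If slot $t$ has length $L$, station $i$ receives $\Pi_{i,t}(L)$ packets in it. Here the $U_{i,t}$ are uniform variables, the $\Pi_{i,t}$ are Poisson processes of rate $\lambda_i$, and all are independent.

Let $X'$ be the system obtained from $X$ by saturating $j$ at time $0$, with a fresh draw if $j$ is empty. The two systems make the same transmissions until $Q_j$ reaches $0$. Moreover, $X'$ is independent of the processes $\Pi_{j,t}$.

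### 5.1 Polynomial growth of the queue distribution

If $\Pi$ is Poisson with mean $\Lambda\ge4d^2$, where $d\ge1$ is an integer, then for every $k$,
$$\mathbb P(\Pi\le k+d)\le2\,\mathbb P(\Pi\le k)+e^{-\Lambda/(32d^2)}.\tag{5.2}$$
Indeed, $\mathbb P(\Pi=i+d)\le2\,\mathbb P(\Pi=i)$ for $i\ge\Lambda(1-1/(2d))$. The remaining values of $\Pi$ lie below $\Lambda(1-1/(4d))$, where Chernoff's bound applies.

Let $F(k)$ be the stationary probability that $Q_j\le k$.

**Lemma 5.1.** *For all $k\ge0$, $F(k)\le C(1+k)^4F(0)$.*

*Proof.* Put $\Gamma=\sup_kF(k)/(1+k)^4\le1$. Run the stationary system for $n=k^3W$ slots, and let $\mathcal Z$ be the event that $Q_j$ vanishes somewhere in $[0,n]$. By (5.1), an empty queue stays empty for $W$ slots with probability at least $c$. Counting the empty times in $[0,n+W]$ gives $\mathbb P(\mathcal Z)\le Ck^3F(0)$.

Let $\Pi$ count the arrivals at $j$, using the slot lengths of $X'$. Given $X'$ and $Q_j(0)$, it is Poisson with mean at least $ck^3$. Off $\mathcal Z$ we have $Q_j(n)=Q_j(0)+\Pi-D_j'(n)$. In particular, $\mathcal Z$ occurs if the right side is nonpositive. For large $k$, (5.2) with $d=k$ therefore gives
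$$F(k)\le3\,\mathbb P(\mathcal Z)+e^{-ck}\,\mathbb P\big(Q_j(0)\le k+D_j'(n)\big).$$
By Lemma 4.1(1), the last probability is at most
$$F(Ck^3)+\sum_{q>Ck^3}F(q)e^{-q/2}\le C\Gamma k^{12}.$$
Thus $F(k)\le Ck^3F(0)+\Gamma/2$ for all $k$ beyond a constant $k_0$. For smaller $k$, use $F(k)\le F(k_0)$. We obtain $\Gamma\le CF(0)+\Gamma/2$. ∎

### 5.2 One station in a fixed environment

Let $T$ be a large even integer and put $n=TH$. An *environment* declares each slot up to $n$ free or busy, and assigns it a length in $[1,A]$. It is *good* if the tail of every cell contains at least $c_*W$ free slots. The constant $c_*=c_*(A,B)$ is fixed in Lemma 5.4.

A *probe* follows the protocol with arrival rate $\lambda_j$, and its transmission succeeds exactly when the slot is free. Write $Q_t$ and $D(t)$ for its queue and its success count, and put $q=Q_0$. Let $S(t)$ be the success count of its saturated version, coupled as above. Define
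$$\mathcal L=\{Q_t\le2\text{ for some }0\le t\le n\},\qquad\mathcal L'=\{Q_t\le2\text{ for some }n/2\le t\le n\}.$$

In this subsection the environment is deterministic and good. We use two facts.

**(P1)** *A saturated probe succeeds in each cell with conditional probability at least $c$. For two saturated probes started at least $\ell H$ slots before $u$, the probabilities of success in slot $u$ differ by at most $Ce^{-c\ell}/W$.*

To see this, steer to the free tail slots. This gives a Doeblin condition as in Lemma 4.2, now at stage $0$, and the same argument applies.

**(P2)** *Let $u$ be free, and let $G_u$ be the event that the probe succeeds in slot $u$ and $Q_u\ge1$. Then $G_u$ has conditional probability at least $c/W$ from any state at a time $v\le u-H$. The same holds just before a draw at any time $v<u$ with $Q_v\ge2$.*

Consider first a draw at time $v$. If $u-v\le W$ and $Q_v\ge2$, draw $u-v$. If $W<u-v\le H$, steer to $u$ and require at least $2H/W+2$ arrivals in the first $\omega$ slots. By (5.1), the arrivals cost only a constant factor. This works even when $Q_v=1$. Finally, from any state at time $u-H$, the probe draws within $(A+1)W$ slots with probability at least $c$, and the preceding case applies. The Markov property covers all earlier $v$.

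Let $\Pi(t)$ count the arrivals up to time $t$, and put $Z_t=q+\Pi(t)-S(t)$. The next lemma compares $Q$ with the reflection of $Z$ at zero, through a last-exit decomposition.

**Lemma 5.2.** *For $1\le n'\le n$, put*
$$Z_*=\min_{n'\le t\le n}Z_t,\qquad Q_*=\min_{n'\le t\le n}Q_t,\qquad R=Z_*+\max_{0\le t\le n'}(-Z_t)^+.$$
*Then for every integer $\ell\ge1$,*
$$\sum_{y\ge1}\big(\mathbb P(R\ge y)-\mathbb P(Q_*\ge y)\big)^+\le\Delta:=C\ell^3\,\mathbb P(\mathcal L)+CTe^{-c\ell}.$$

*Proof.* **Step 1: decomposition.** For a free slot $u\le n'$, consider a saturated probe that draws at stage $0$ at time $u$. Let $Z^u_t$ be its arrivals minus its successes in $(u,t]$, and put $Z_*^u=\min_{n'\le t\le n}Z_t^u$. Let $E_y(u)$ be the event that

- $Z_*^u\ge y$, and
- $Z_*^u-Z_{u'}^u<y$ at each of its successes $u'\in(u,n']$.

This event is independent of everything that precedes the draw at time $u$. On $E_y(u)$, the walk $Z^u$ is at least $1$ at each of its successes up to time $n$, and so it is never negative.

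On $G_u\cap E_y(u)$ it follows that $Q_t=Q_u+Z_t^u$ for $u\le t\le n$, and hence $Q_*\ge y$. For fixed $y$ these events are disjoint in $u$, by the second condition.

Let $r_u$ be the probability that $S$ has a success in slot $u$. Let $N_y$ be the event that $R\ge y$ but no success $u\le n'$ of $S$ has $Z_u\le Z_*-y$. Decomposing according to the last such success gives
$$\mathbb P(R\ge y)\le\mathbb P(N_y)+\sum_ur_u\,\mathbb P(E_y(u)).$$

A negative minimum of $Z$ is attained at a success. So on $N_y$ we have $R=Z_*\ge y$, and $Z\ge1$ at every success. There are two cases.

- If $q\ge1$, then $Q=Z$ on $N_y$. Thus $N_y$ is contained in $\{Q_*\ge y\}$ and is disjoint from all the events $G_u\cap E_y(u)$.
- If $q=0$, then $\sum_y\mathbf 1_{N_y}$ is at most the number of arrivals up to the first success of $S$, or up to time $n$ if there is none. By (P1), its mean is at most $C=C\,\mathbb P(\mathcal L)$.

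With $\Phi_u=\sum_y\mathbf 1_{E_y(u)}$, the sum in the lemma is therefore at most
$$C\,\mathbb P(\mathcal L)+\sum_u\big(r_u-\mathbb P(G_u)\big)^+\,\mathbb E\Phi_u.\tag{5.3}$$
The variable $\Phi_u$ is at most the number of arrivals between $u$ and the next success of the probe started at $u$, or time $n$. By (P1) it has an exponential tail. Hence
$$\mathbb E\Phi_u\le C,\qquad\mathbb E\Phi_u\le\ell\,\mathbb P(\Phi_u\ge1)+Ce^{-c\ell}.\tag{5.4}$$

**Step 2: comparing success probabilities.** If $q\le2$, the terms of (5.3) with $u<H$ contribute at most $C=C\,\mathbb P(\mathcal L)$. For every other term, put $t_u=(u-\ell H)^+$, and let $\mathcal L_u$ be the event that $Q_t\le2$ for some $t\in[t_u,u-1]$. We claim that
$$r_u-\mathbb P(G_u)\le C\,\mathbb P(\mathcal L_u\cap G_u)+Ce^{-c\ell}/W.\tag{5.5}$$

Saturate a copy of the probe at time $t_u$. It succeeds in slot $u$ with probability at least $r_u-Ce^{-c\ell}/W$. This follows from (P1) if $t_u>0$, and the copy equals $S$ if $t_u=0$. Off $\mathcal L_u$, this success implies $G_u$.

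On $\mathcal L_u$, let $v\ge t_u$ be the first time with $Q_v\le2$. Either $v=t_u\le u-H$, or both probes have just succeeded and $Q_v=2$. Condition on the past at time $v$, excluding the draw in the second case. The saturated copy then succeeds in slot $u$ with probability at most $C/W$, by Lemma 4.1(2). By (P2), the event $G_u$ has probability at least $c/W$. This proves (5.5).

**Step 3: counting.** Let $J$ be the number of $u$ for which $\mathcal L_u\cap G_u\cap\{\Phi_u\ge1\}$ occurs. By independence, (5.4) and (5.5), the expression (5.3) is at most
$$C\,\mathbb P(\mathcal L)+C\ell\,\mathbb EJ+CTe^{-c\ell}.$$

List the counted slots as $u_1<u_2<\cdots$. By Step 1, we have $1\le Q_{u_1}<Q_{u_2}<\cdots$, and $Q_t\ge Q_{u_i}$ for $t\ge u_i$. So $Q_t\ge3$ from time $u_3$ onwards, and no counted slot exceeds $u_3+\ell H$.

Consequently $J\le\big(3+(\ell+1)V_*\big)\mathbf 1_{\mathcal L}$, where $V_*$ is the largest number of transmissions of the probe in one cell. Lemma 4.1(1) gives $\mathbb E[V_*;V_*>\ell]\le CTe^{-c\ell}$. Hence $\mathbb EJ\le C\ell^2\,\mathbb P(\mathcal L)+CTe^{-c\ell}$, and the lemma follows. ∎

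**Lemma 5.3.** *For $T$ larger than a constant,*
$$\mathbb E[S(n)-D(n)]\ge cT^{1/4}\,\mathbb P(\mathcal L')-CT^{3/20}\,\mathbb P(\mathcal L)-Ce^{-cT^{1/20}}.$$

*Proof.* Take $\ell=\lceil T^{1/20}\rceil$ and $k=\lceil T^{1/4}\rceil$, and put $I=\max_{t\le n}(-Z_t)^+$.

With $n'=n$ we have $R=Z_n+I\ge0$, and Lemma 5.2 gives $\mathbb ER-\mathbb EQ_n\le\Delta$. Therefore
$$\mathbb E[S(n)-D(n)]=\mathbb E[Q_n-Z_n]\ge\mathbb EI-\Delta.$$

With $n'=n/2$, some term with $3\le y\le k$ in Lemma 5.2 is at most $\Delta/(k-2)$. Since $R\ge Z_*$, it follows that
$$\mathbb P(\mathcal L')\le\mathbb P(Q_*<y)\le\mathbb P(Z_*\le k)+\frac{\Delta}{k-2}.$$
Now $Z_*$ is the sum of $\Pi(n/2)$ and an independent variable, and $\mathbb E\Pi(n/2)\ge cT$. So (5.2) with $d=2k$ yields
$$\mathbb P(Z_*\le k)\le2\,\mathbb P(Z_*\le-k)+e^{-c\sqrt T}\le\frac{2\,\mathbb EI}{k}+e^{-c\sqrt T}.$$
Combining the three displays proves the lemma. ∎

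### 5.3 The environment generated by the other stations

Let $X^\circ$ be the system in which $j$ makes the transmission given by its initial counter, if it has one, and is then removed. Declare a slot busy if a station other than $j$ transmits in $X^\circ$, and give it its length in $X^\circ$. Given the initial state, this environment is independent of the $U_{j,t}$ and $\Pi_{j,t}$. We use these variables to drive the probes.

**Lemma 5.4.** *From any initial state, the following hold up to time $n$ with probability at least $1-C_TW^{-1/2}$:*

1. *The environment is good, with a constant $c_*$ that does not depend on $T$.*
2. *Station $j$ coincides with the probe in $X$, and with the saturated probe in $X'$.*
3. *Station $1$ has the same successes in $X$ and in $X'$.*

*Proof.* For Part 1, fix a cell. As in Lemma 4.1, the number of draws in it is stochastically dominated by a sum of at most $BW$ independent variables with bounded second moments. It is therefore at most $C_1W$ with probability $1-O(1/W)$.

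Counters present at the start of the cell expire before its tail. Let $Y_k$ count the tail slots not targeted by the first $k$ draws in the cell. Each draw reduces $Y_k$ by one with conditional probability at most $Y_k/W$. So $(1-1/W)^{-k}Y_k$ is a submartingale, with bounded increments for $k\le C_1W$. Azuma's inequality leaves at least $c_*W$ free tail slots with probability $1-e^{-cW}$. A union bound over the $T$ cells proves Part 1.

For Parts 2 and 3, compare $\hat X\in\{X,X'\}$ with $X^\circ$. Mark station $j$ at time $0$. Mark another station when its transmission outcome, or its finite queue's arrival count, first differs between the two systems. Mark every new draw by a marked station in either system, together with the resulting transmission. Unmarked transmissions occur in both systems.

New marks arise only in slots that contain a marked transmission. In such a slot, at most one unmarked station has different outcomes, because two unmarked transmissions collide in both systems. The difference in slot lengths marks at most $A$ further stations on average.

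Give a transmission in slot $u$ the weight $z^u$, where $z=e^{-\beta/W}$ and $\beta=4A+6$. A new counter $r$ satisfies $\mathbb Ez^r\le1/\beta$. So a station marked at time $t$ generates expected marked weight at most $2z^t/(\beta-1)$. The total expected weight $M$ of marked transmissions drawn by time $n$ is finite and satisfies
$$M\le\frac{2}{\beta-1}\big(1+(1+A)M\big).$$
Thus $M\le1$, and the expected number of marked draws by time $n$ is at most $C_T$.

Station $1$ stays unmarked, and station $j$ follows its probe, unless one of two things happens:

- a transmission of $1$ or $j$ in $\hat X$ shares a slot with a marked transmission of another station;
- a difference in slot lengths changes an arrival count of $j$.

The second event has probability at most $C_T/W$, by (5.1). For the first, expose the draws in order and stop after $\sqrt W$ marked ones. Stopping has probability at most $C_T/\sqrt W$. Any coincidence is created by the later of the two draws involved. Before stopping, a marked draw hits a pending transmission of $1$ or $j$ with probability at most $2/W$. A draw of $1$ or $j$ hits a pending marked transmission with probability at most $1/\sqrt W$. Lemma 4.1(1) and a union bound finish the proof. ∎

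### 5.4 Completion of the proof

For a state $x$ with $Q_j=q$, put
$$G(x)=\mathbb E_x\big[D_1(n)-D_j(n)+h(X_n)\big]-h(x).$$
Its stationary mean is $n(d_1-d_j)$. Subtracting (4.1) for $X'$ gives
$$G(x)=\mathbb E_x[D_1(n)-D_1'(n)]+\mathbb E_x[D_j'(n)-D_j(n)]+\mathbb E_x[h(X_n)-h(X_n')].$$

Let $\mathcal L$ and $\mathcal L'$ now refer to $Q_j$. All three differences vanish off $\mathcal L$, and the last expectation is at least $-C\,\mathbb P_x(\mathcal L)$. The success counts have second moments at most $CT^2$. Lemmas 5.3 and 5.4 and the Cauchy–Schwarz inequality therefore give
$$G(x)\ge cT^{1/4}\,\mathbb P_x(\mathcal L')-CT^{3/20}\,\mathbb P_x(\mathcal L)-\eta,\qquad\eta=Ce^{-cT^{1/20}}+C_TW^{-1/4}.\tag{5.6}$$

If $q>T^2$ and $T$ is large, then Lemma 4.1(1) gives $\mathbb P_x(\mathcal L)\le Ce^{-q/2}$. Also $|G(x)|\le CT\,\mathbb P_x(\mathcal L)^{1/2}$. For such states, (5.6) thus holds with $Ce^{-q/8}$ in place of $\eta$.

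In stationarity, $\mathbb P(\mathcal L)\le2\,\mathbb P(\mathcal L')$ and $\mathbb P(\mathcal L')\ge F(0)>0$. Averaging (5.6) and applying Lemma 5.1, we obtain
$$n(d_1-d_j)\ge\big(cT^{1/4}-CT^{3/20}\big)\,\mathbb P(\mathcal L')-CF(0)\Big(T^8\eta+\sum_{q>T^2}q^4e^{-q/8}\Big).$$
Choose $T$ large and then $W$ large, in terms of $A$ and $B$ only. The right side is then positive, which proves Proposition 3.2(a). ∎

## 6. Many stations: proof of Proposition 3.2(b)

Let $N\ge3W$, and put $\varphi=(1-p)^{N-1}$. Let $t_0=\lceil C_0W\log(N/W)\rceil$, where $C_0$ is a large constant. In particular, $t_0>H$.

**Lemma 6.1.** *We have $\theta_N\le C\varphi/W$. Moreover, for any saturated set containing station $1$ and any initial state, station $1$ succeeds in slot $t_0$ with probability at least $c\varphi/W$.*

*Proof.* Define $\rho_t^i$ as in Lemma 4.4 with $u=t_0$, and set $\rho_t^i=p$ for an empty station. Put $Y_t=\prod_{i\ne1}(1-\rho_t^i)$. Lemma 4.2 and the choice of $t_0$ give $c\varphi\le Y_0\le C\varphi$.

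Condition on the state at time $t$ and on the arrivals in the next slot. The mean of a factor changes only if its station succeeds or ceases to be empty. By Lemma 4.2, each such change multiplies it by a number whose logarithm has absolute value at most $CW^{-1}e^{-c(t_0-t)/W}$. These bounds sum over $t$ to a constant. Each slot has at most one success and, on average, at most $A$ arrivals at unsaturated stations.

Hence $\mathbb EY_{t_0-1}\ge c\varphi$, by Jensen's inequality. In $\mathcal S_N$ we also have $\mathbb EY_{t_0-1}\le C\varphi$. Both bounds hold whatever rule station $1$ uses.

The variable $Y_{t_0-1}$ is at most the indicator that all other stations are silent in slot $t_0$, with equality in $\mathcal S_N$. Lemma 4.1(2) and $\bar L\ge1$ now give the first claim. Steering station $1$ during the last $H$ slots gives the second. ∎

Assume now that all rates equal $\lambda<\theta_N$. Then $\lambda W\le Ce^{-cN/W}$. So $N\lambda$ and $\lambda t_0$ tend to zero as $N/W\to\infty$, uniformly in $W$.

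Take a two-sided stationary version of the chain, and put
$$\iota=\mathbb P(Q_j(0)=0),\qquad g=\mathbb P\big(Q_j(0)=0,\ \text{station $1$ succeeds in slot }1\big).$$
By Lemma 3.1, $\iota>0$. Let $\mathcal U$ be the event that $j$ ceases to be empty in slot $1$, and $\mathcal D$ the event that it becomes empty in that slot. These events have a common probability $\kappa\le A\lambda\iota$.

The one-step identity in (4.1) remains valid whenever $Q_j(0)\ge1$. By stationarity, it gives
$$d_1-d_j=g+\mathbb E[h(X_1);\mathcal U]-\mathbb E[h(X_1);\mathcal D].\tag{6.1}$$

The arrivals at $j$ can be suppressed for $t$ slots by an independent event of probability $e^{-A\lambda t}$. Apply Lemma 6.1 with these arrivals suppressed, starting from the states with $Q_j=0$. Since $\lambda<\theta_N\le C\varphi/W$, we get
$$g\ge c\,\iota\varphi/W\ge c\lambda\iota\ge c\kappa.$$
In particular, $g>0$. Fix a constant $\varepsilon>0$ such that $2\varepsilon\kappa\le g/2$. Let $\nu_t$ be the number of nonempty stations at time $t$. We split the last two terms of (6.1) according to $\nu_1$.

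*Crowded states.* Let $\mathcal H$ be the history of queues, stages, arrivals and transmissions up to time $1$. Of each current counter, it reveals only when it was drawn, from which window, and that it has not expired. So the counters are hidden given $\mathcal H$.

By (4.1), $|h|$ is at most $Ce^{-cs}$ plus the expected number of successes of $1$ and $j$ in $sW$ slots, with both saturated. Choose $s$ large, and then $\alpha\ge1$ large. Lemma 4.4 gives
$$\mathbb E\big[|h(X_1)|\,\big|\,\mathcal H\big]\le\varepsilon\qquad\text{on }\{\nu_1>\alpha W\}.$$
These states contribute at most $2\varepsilon\kappa\le g/2$ in absolute value.

*Light states.* Put $\iota'=\mathbb P(Q_j(0)=0,\ \nu_0\le2\alpha W)$. Lemma 4.3, with the arrivals at $j$ suppressed, gives $g\ge c_\alpha\iota'/W$. Since $\nu_t$ decreases by at most one per slot,
$$\mathbb P(\mathcal U,\ \nu_1\le\alpha W)\le A\lambda\iota'\le C_\alpha N\lambda\,g.$$

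Next suppose that $\mathcal D$ occurs and $\nu_1\le\alpha W$, and put $\tau=\lfloor W/(4AN\lambda)\rfloor$. By Markov's inequality, with probability at least $1/2$ the next $\tau$ slots bring at most $W$ packets, none of them to $j$. Throughout those slots $j$ stays empty and $\nu_t\le2\alpha W$. Different empty periods are disjoint, so
$$\iota'\ge\tfrac12(\tau+1)\,\mathbb P(\mathcal D,\ \nu_1\le\alpha W).$$
Hence this last probability is also at most $C_\alpha N\lambda\,g$.

Since $|h|\le C$, equation (6.1) now yields
$$d_1-d_j\ge g\big(\tfrac12-C_\alpha N\lambda\big).$$
The constant $\alpha$ depends only on $A$. The right side is therefore positive once $N/W$ exceeds a constant $B_0(A)$. This proves Proposition 3.2(b). ∎

## 7. Conclusion

For given bounds on the number of stages, the window ratios and the slot lengths, the saturation throughput is the exact stability threshold of the buffered 802.11 model with equal rates, for all but finitely many pairs $(N,W)$ with $W\ge4$. For large windows and $N=O(W)$, stability under unequal rates is decided by $N$ nested saturated systems. Monotonicity is replaced by a comparison between two stations within one stationary system.

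Several questions remain. We have not computed $n_0$, so the theorems do not certify a particular small network, such as ten stations with $W=32$. The critical cases $\lambda_k=\theta_k$ are not treated, and neither are unequal rates when $N/W$ is unbounded. Finally, the model omits retry limits, post-transmission backoff at empty stations and hidden terminals.
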